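\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}
\title{Data thinning with an unknown nuisance parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Data thinning splits every observation into independent parts. For the Gaussian, gamma, and negative binomial distributions it needs the value of a nuisance parameter, and plugging in an estimate is not valid, even asymptotically. We show that an estimated nuisance parameter can instead be turned into a known one. After a vanishing amount of noise is injected, the entire dataset is close in total variation to a dataset from the same family whose nuisance parameter is an observed quantity. It can then be thinned, and the folds can be analyzed in any way. The construction succeeds exactly when the nuisance parameter is estimated as well as it could be if the means were known. For Gaussian data with an arbitrary set of possible mean vectors, we prove that such an estimator must exist if any procedure at all achieves the same goal. This gives sharp thresholds for linear, sparse, smooth, and low-rank means. We also determine how much information the folds can carry when the variance can only be estimated slowly.
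\end{abstract}

\section{Introduction}

Many analyses use one dataset twice: first to choose a model, and then to assess it. When each observation has a parameter of its own, as in clustering or low-rank approximation, holding out observations does not separate the two uses. Data thinning \citep{neufeld2024} does. It divides every observation into independent folds from the same family as the original. Because the folds are independent, the analyst may do anything at all with the training fold.

There is a catch. To thin a Gaussian one must know its variance, to thin a gamma its shape, and to thin a negative binomial its size. \citet{neufeld2024} computed the correlation between the folds when a fixed wrong value is used, and left open what happens when the value is estimated from the data being thinned. This has become a central obstacle in practice. In clustering, for example, estimating the noise level seems to require the very clusters that thinning was meant to validate \citep{hivert2024}.

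Later work has enlarged the list of families that can be thinned exactly \citep{dharamshi2025a}, and has shown that a single multivariate Gaussian with unknown covariance is not on it \citep{dharamshi2025b}. Existing guarantees with an estimated variance restrict how the training fold may be used \citep{rasines2023,perry2026}. Other proposals accept dependent folds and correct for the dependence \citep{leiner2025,dharamshi2025b,dharamshi2026}. We return to these methods in Section~\ref{sec:compare}.

In this paper, we ask when the full guarantee of data thinning survives estimation of the nuisance parameter. Our answer has three parts.
\begin{enumerate}
\item[(i)] A short preprocessing step replaces the unknown nuisance parameter by a known one, at a vanishing cost in information. It covers the Gaussian, multivariate Gaussian, gamma, and negative binomial families. It is valid if and only if the estimator it uses is \emph{adaptive}, that is, asymptotically equivalent to the efficient estimator based on the true means (Theorem~\ref{thm:main}).
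\item[(ii)] In the Gaussian model, no other procedure can do better. For an arbitrary set of mean vectors, thinning at no cost is possible if and only if an adaptive estimator exists (Theorem~\ref{thm:iff}). Four sharp thresholds follow (Theorem~\ref{thm:thresholds}).
\item[(iii)] When the variance is harder to estimate, its rate of estimation determines the product of the information fractions that two independent folds can carry (Theorem~\ref{thm:price}).
\end{enumerate}
The Gaussian case conveys the idea.

\begin{example}[Making a Gaussian variance known]\label{ex:intro}
Let $X\sim\N_n(\mu,tI_n)$, and suppose that an estimator satisfies $\hat t=\|X-\mu\|^2/n+o_P(n^{-1/2})$. Put $a=n^{-1/2}\log n$. Draw $\xi_1,\xi_2$ independently from $\N(0,2\hat t^2/n)$, draw $W\sim\N_n(0,I_n)$, and report
\[
X'=X+(a+\xi_2-\xi_1)_+^{1/2}\,W,\qquad t'=\hat t+a+\xi_2 .
\]
Given $t'$, the vector $X'$ is within $o_P(1)$ of $\N_n(\mu,t'I_n)$ in total variation.
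\end{example}

The reported variance $t'$ deliberately differs, by $\xi_1$, from the estimated variance plus the added variance. Without this discrepancy the conclusion is false.

Section~\ref{sec:proposal} presents the general procedure. Section~\ref{sec:gauss} characterizes the Gaussian models that can be thinned, and Section~\ref{sec:price} treats those that cannot be thinned for free. Section~\ref{sec:compare} makes comparisons with earlier work, and Section~\ref{sec:discussion} lists what remains open. Proofs are deferred to the appendices.

\section{The proposal}\label{sec:proposal}

\subsection{Setting and goal}

We observe independent $X_i\sim F(\mu_i,\phi)$, $i=1,\dots,n$. Each observation has its own mean $\mu_i$ in an open set $\Omega\subset\R^p$. The nuisance parameter $\phi$ lies in an open set $\Phi\subset\R^q$. The dimensions $p$ and $q$ are fixed. The parameters may depend on $n$, but all pairs $(\mu_i,\phi)$ stay in a fixed compact subset of $\Omega\times\Phi$. For Gaussian families the means are unrestricted. Estimators and procedures may be randomized.

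\begin{definition}[Valid and lossless procedures]\label{def:valid}
Consider a procedure that maps $X$ to a value $\phi'$ and a new dataset $X'$. Let $c$ be a known function of $\phi'$, with $c=1$ for Gaussian families. The procedure is \emph{valid} if
\[
\E\; d_{\mathrm{TV}}\Big(\mathrm{Law}(X'\mid\phi'),\ \bigotimes_{i=1}^nF(c\mu_i,\phi')\Big)\to0 .
\]
It is \emph{lossless} if $\phi'-\phi\to0$, $c\to1$, and $\|X'-X\|^2/n\to0$ in probability.
\end{definition}

\begin{remark}[Equivalence with thinning]\label{rem:equiv}
Given the output of a valid procedure, we may thin $X'$ with nuisance parameter $\phi'$, using Algorithm~2 of \citet{neufeld2024}. Total variation does not increase under further processing. So, given $\phi'$, the folds are asymptotically indistinguishable from exactly independent folds with a known nuisance parameter. Conversely, if any method produces folds with this property, then their sum defines a valid procedure. Losslessness is the asymptotic form of the requirement that the folds add up to $X$.
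\end{remark}

\subsection{Effect of plugging in an estimate}

One might hope that an estimate with error of order $n^{-1/2}$ is accurate enough to be plugged in. It is not, because the error is shared by $n$ observations.

\begin{example}[A selected contrast after plug-in thinning]
Let $X\sim\N_n(0,tI_n)$, and form the folds $X^{(1)},X^{(2)}=(X\pm\hat t^{1/2}W)/2$ with $W\sim\N_n(0,I_n)$. Use $X^{(2)}$ to test the contrast in the direction of $X^{(1)}$. The $z$-statistic is
\[
\frac{\ip{X^{(1)}}{X^{(2)}}}{\|X^{(1)}\|(\hat t/2)^{1/2}}=\frac{\|X\|^2-\hat t\|W\|^2}{2t\sqrt n}+o_P(1).
\]
If $\hat t=t$, it is standard normal. If $\hat t=\|X\|^2/n$, its limit is $\N(0,1/2)$. If $\hat t$ is computed from an independent sample of size $n$, its limit is $\N(0,3/2)$, and a nominal $5\%$ test rejects about $11\%$ of the time.
\end{example}

A better choice of estimator does not help. Plug-in thinning amounts to taking $X'=X$ in Definition~\ref{def:valid}.

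\begin{proposition}\label{prop:plugin}
Let $X\sim\N_n(0,tI_n)$. No procedure with $X'=X$ is valid both for $t=1$ and for $t=1+n^{-1/2}$.
\end{proposition}

\subsection{Making the nuisance parameter known}

Let $f(x;m,\phi)$ be the density of $F(m,\phi)$. We assume it is positive on a common open or closed sample space in $\R^p$. Write $\dot\ell$ and $\ddot\ell$ for the gradient and Hessian of $\log f$ in $\phi$. We make two assumptions.

\begin{itemize}
\item[(A1)] The functions $f,\dot\ell,\ddot\ell$ are continuous in $(x,m,\phi)$. We have $\E\dot\ell=0$, and $I(m,\phi):=\E\dot\ell\dot\ell^\top=-\E\ddot\ell$ is positive definite. For each compact $C\subset\Omega\times\Phi$, the envelope $\sup_C(\|\dot\ell\|+\|\ddot\ell\|)$ has fourth moment bounded uniformly over parameters in $C$.
\item[(A2)] There are a vector $e\in\R^q$, a function $c=c(\phi',a)$ that tends to $1$ locally uniformly as $a\downarrow0$, and Markov kernels $\K_{\tilde\phi,\phi',a}$ that do not involve $m$, with the following property. Let $a\downarrow0$, let $\tilde\phi$ stay in a compact set, and let $\phi'-\tilde\phi=a\{e+o(1)\}$. Then the kernel is eventually defined and maps $X\sim F(m,\tilde\phi)$ to $X'\sim F(cm,\phi')$. Moreover $\E\|X'-X\|^2\to0$, locally uniformly in $m$.
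\end{itemize}

Assumption (A2) says that the dispersion could be increased slightly if it were known. Table~\ref{tab:kernels} gives the kernels. For these families (A1) holds as well, since the envelopes are bounded by polynomials in $\|x\|$ and, for the gamma, $|\log x|$.

\begin{table}[t]
\centering\small
\caption{Kernels satisfying (A2). Here $B\sim\mathrm{Beta}(1/\phi',\,1/\tilde\phi-1/\phi')$ is independent of $X$. The third row follows from the beta--gamma identity. The fourth follows from the third by writing the negative binomial as a gamma mixture of Poissons.}\label{tab:kernels}
\medskip
\begin{tabular}{llll}
Distribution $F(m,\phi)$ & Generate $X'$ as & $e$ & $c$\\\hline
$\N(m,\phi)$ & $X+\N(0,\phi'-\tilde\phi)$ & $1$ & $1$\\
$\N_p(m,\Sigma)$, with $\phi=\Sigma$ & $X+\N_p(0,\Sigma'-\tilde\Sigma)$ & $I_p$ & $1$\\
Gamma, mean $m$, shape $1/\phi$ & $XB\phi'/\tilde\phi$ & $1$ & $1$\\
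Negative binomial, mean $m$, size $1/\phi$ & $\mathrm{Binomial}(X,\,cB\phi'/\tilde\phi)$ & $1$ & $1-2a/\phi'$
\end{tabular}
\end{table}

Let $J=\sum_iI(\mu_i,\phi)$. We borrow the following term from \citet{bickel1982}.

\begin{definition}[Adaptive estimator]
An estimator $\hat\phi$ is \emph{adaptive} if
\[
\hat\phi=\phi+J^{-1}\sum_{i=1}^n\dot\ell(X_i;\mu_i,\phi)+o_P(n^{-1/2}).
\]
For $X\sim\N_n(\mu,tI_n)$ this means $\hat t=\|X-\mu\|^2/n+o_P(n^{-1/2})$.
\end{definition}

\begin{algorithm}[Making the nuisance parameter known]\label{alg:main}
\emph{Input:} data $X$, estimates $\hat\phi$ and $\hat J$, and a margin $a>0$.
\begin{enumerate}
\item Draw $\xi_1,\xi_2$ independently from $\N_q(0,\hat J^{-1})$. Set $\tilde\phi=\hat\phi+\xi_1$ and $\phi'=\hat\phi+ae+\xi_2$.
\item Independently for each $i$, draw $X_i'$ from $\K_{\tilde\phi,\phi',a}(X_i,\cdot)$. If the kernel is undefined, set $X'=X$.
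\end{enumerate}
\emph{Output:} $(\phi',X')$. The values $\hat\phi$ and $\tilde\phi$ are discarded.
\end{algorithm}

Our first main result follows.

\begin{theorem}\label{thm:main}
Assume (A1) and (A2). Let $a=a_n\to0$ with $\sqrt n\,a_n\to\infty$, and suppose that $\hat\phi-\phi=O_P(n^{-1/2})$ and $\hat J-J=o_P(n)$. Then (i) Algorithm~\ref{alg:main} is lossless, and (ii) it is valid if and only if $\hat\phi$ is adaptive.
\end{theorem}

Theorem~\ref{thm:main} is proven in Appendix~\ref{app:main}. Here is the reason it holds. An adaptive estimate fits the data too well: the score at $\hat\phi$ is nearly zero, whereas the score at a true parameter is random. Adding $\xi_1$ restores exactly this randomness, so $X$ behaves like a sample with parameter $\tilde\phi$. Step 2 then moves the data to $\phi'$. The margin keeps $\phi'$ on the noisier side of $\tilde\phi$. The draw $\xi_2$ prevents $\phi'$ from revealing the fine detail of $\hat\phi$.

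\begin{corollary}[Thinning with an estimated nuisance parameter]
In Theorem~\ref{thm:main}, let $\hat\phi$ be adaptive. Thin $X'$ into any number of folds using $\phi'$, and analyze the folds in any way. Every error probability is within $o(1)$ of its value in the model $\bigotimes_iF(c\mu_i,\phi')$ with $\phi'$ known, averaged over $\phi'$. The $o(1)$ term does not depend on the analysis.
\end{corollary}

\begin{remark}[Cost and scope]
For the families in Table~\ref{tab:kernels}, the fraction of Fisher information about $\mu_i$ that is lost is $O_P(a_n)$. This can be arbitrarily close to order $n^{-1/2}$. The corollary also applies to any other method that assumes a known nuisance parameter, such as data fission or conditional selective inference.
\end{remark}

Adaptivity is a mild demand when the means have structure. It does not require an independent sample.

\begin{proposition}\label{prop:estimator}
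Let $F$ be the univariate Gaussian, gamma, or negative binomial family. Let the $\mu_i$ and their estimates $\hat\mu_i$ lie in a fixed compact interval in $\Omega$. Suppose that $\|\hat\mu-\mu\|^2=o_P(\sqrt n)$. Suppose also that, with probability tending to one, $\hat\mu$ lies in a non-random set of size $\exp\{o(\sqrt n)\}$, which may depend on $\mu$. Then any consistent root $\hat\phi$ of $\sum_i\dot\ell(X_i;\hat\mu_i,\cdot)=0$ is adaptive, and $\hat J=\sum_iI(\hat\mu_i,\hat\phi)$ satisfies $\hat J-J=o_P(n)$.
\end{proposition}

\begin{example}[Clustered counts]
Arrange $n=n_1n_2$ negative binomial counts, with a common unknown size, in an $n_1\times n_2$ matrix whose rows form a fixed number of clusters. Suppose that some algorithm recovers the clusters with probability tending to one. Let $\hat\mu$ consist of the within-cluster column means, rounded to multiples of $1/n$ and truncated to the interval. Then Proposition~\ref{prop:estimator} applies whenever $n_2\log^2n=o(n_1)$. In this regime, clustering the data in order to estimate the size does no harm to the analysis that follows Algorithm~\ref{alg:main}.
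\end{example}

\section{When can Gaussian data with unknown variance be thinned?}\label{sec:gauss}

Theorem~\ref{thm:main} concerns one algorithm. We now consider all algorithms, in the model
\[
X\sim\N_n(\mu,tI_n),\qquad \mu\in\M_n,\quad t\in\T .
\]
Here $\M_n$ is an arbitrary non-empty subset of $\R^n$, and $\T\subset(0,\infty)$ is an open interval. A sequence of parameters is \emph{admissible} if $\mu\in\M_n$ and $t$ stays in a compact subset of $\T$. Convergence along every admissible sequence is the same as uniform convergence over $\M_n$ and compact subsets of $\T$.

\subsection{A characterization}

In view of Remark~\ref{rem:equiv}, we say that the model \emph{can be thinned at no cost} if some procedure is valid and lossless along every admissible sequence.

\begin{theorem}\label{thm:iff}
The following are equivalent.
\begin{enumerate}
\item[(i)] The model can be thinned at no cost.
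\item[(ii)] Some estimator satisfies $\hat t=\|X-\mu\|^2/n+o_P(n^{-1/2})$ along every admissible sequence.
\end{enumerate}
When they hold, Algorithm~\ref{alg:main} with this estimator is valid and lossless.
\end{theorem}

No convexity, smoothness, or boundedness is required of $\M_n$, and the procedure in (i) may have any form.

The proof is in Appendix~\ref{app:iff}. Its main step is to study how well the standardized noise energy $\|X-\mu\|^2$ can be predicted when $t$ is known and $\mu$ has a prior. Not knowing $t$ makes the prediction strictly harder, unless it was already perfect. But a valid procedure converts unknown-variance data into known-variance data with almost the same noise. Hence the prediction error, if positive, must rise by a fixed amount over every short interval of variances. It is bounded by one, so it must vanish. The minimax theorem then supplies the estimator.

\subsection{Sharp thresholds}

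\begin{theorem}\label{thm:thresholds}
For each set $\M_n$ below, the model can be thinned at no cost if and only if the stated condition holds.
\begin{enumerate}
\item[(a)] \emph{Linear means:} $\M_n$ is a subspace of dimension $k_n$. The condition is $k_n=o(n)$.
\item[(b)] \emph{Sparse means:} $\M_n$ contains all vectors with at most $k_n$ non-zero entries, and no others. The condition is $k_n=o(\sqrt n)$.
\item[(c)] \emph{Smooth means:} $\M_n=\{\mu:|\mu_i-\mu_j|\le|(i-j)/n|^\beta\text{ for all }i,j\}$, where $0<\beta\le1$. The condition is $\beta>1/4$.
\item[(d)] \emph{Low-rank means:} $\T=(0,1)$ and $n=n_1n_2$, where $n_1/n_2$ has a limit in $(0,\infty)$. For fixed $r\ge1$ and $\kappa>0$, the set $\M_n$ consists of the $n_1\times n_2$ matrices of rank at most $r$ whose non-zero squared singular values are at least $\kappa\sqrt n$. The condition is $\kappa\ge1$.
\end{enumerate}
\end{theorem}

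\begin{remark}[Undetectable signal is the obstruction]
In all four cases, thinning fails because $\M_n$ contains undetectable signals with $\|\mu\|^2$ of order $\sqrt n$. The boundary in (d) is the spectral transition of \citet{baik2005}. Below it, the failure already occurs for matrices whose rows form two clusters. Above it, the estimator in our proof needs only an upper bound on the rank, so the folds can be used to select the rank.
\end{remark}

\section{Role of the information fractions when adaptation fails}\label{sec:price}

If Theorem~\ref{thm:iff}(ii) fails, we can still ask for independent folds that carry less information. We remain in the model of Section~\ref{sec:gauss}. Let $\eps_1,\eps_2>0$ satisfy $\eps_1+\eps_2\le1$; they may depend on $n$. We rescale the folds to have mean $\mu$, so that fold $j$ should have variance about $t/\eps_j$. Put
\[
w_n=(n\eps_1\eps_2)^{-1/2}.
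\]

\begin{theorem}\label{thm:price}
The following hold, with all assumptions and conclusions understood along every admissible sequence.
\begin{enumerate}
\item[(i)] Suppose that $\hat t-t=O_P(e_n)$ for a deterministic $e_n=o(\min\{w_n,1\})$. Then there is a procedure whose output $(\tilde t,Y^{(1)},Y^{(2)})$ is within $o(1)$ in total variation of a law under which, given $\tilde t$, the folds are independent and $Y^{(j)}\sim\N_n(\mu,v_jI_n)$. Here $v_j=\{1+o_P(1)\}\,t/\eps_j$.
\item[(ii)] Suppose that $\sup_{\M_n}\|\mu\|^2=O(n)$. Suppose that some procedure outputs $(Y^{(1)},Y^{(2)})$ whose law is within $o(1)$ in total variation of a mixture of laws under which the folds are independent, with mean $\mu$ and covariance at most $(C/\eps_j)I_n$. Then $t$ can be estimated with error $O_P(w_n)$.
\end{enumerate}
\end{theorem}

Thus, if $e_n\to0$ is the best possible rate for estimating $t$, the boundary for $\eps_1\eps_2$ is of order $1/(ne_n^2)$. Part (ii) does not require Gaussian folds, or folds that sum to $X$. If $t$ can be estimated at rate $n^{-1/2}$ but not adaptively, it suffices to let the test fraction tend to zero, however slowly.

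\begin{example}[Two univariate clusters]
Let $\M_n=\bigcup_{0\le b\le1}\{-b,b\}^n$. The mixture $\frac12\N(-b,t-b^2)+\frac12\N(b,t-b^2)$ shares three moments with $\N(0,t)$, and their $\chi^2$ divergence is $O(b^8)$. Taking $b^2=n^{-1/4}$ shows that $t$ cannot be estimated at a rate faster than $n^{-1/4}$; see also \citet{wu2020}. By Theorem~\ref{thm:price}(ii), independent unbiased folds must have $\eps_1\eps_2=O(n^{-1/2})$. So the difficulty observed by \citet{hivert2024} cannot be removed by any method that is required to work for arbitrarily weak clusters.
\end{example}

\section{Comparing the proposal with earlier work}\label{sec:compare}

\citet{rasines2023} prove a central limit theorem for plug-in Gaussian thinning. It applies when selection depends on the training fold through a low-dimensional linear statistic. \citet{perry2026} thin the score of a penalized M-estimator using an estimated covariance. These results allow non-Gaussian errors without a parametric model, which ours do not. On the other hand, they do not make the full folds independent, and Proposition~\ref{prop:plugin} shows that plugging in cannot give the guarantee of Definition~\ref{def:valid}.

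The closest precedent for Theorem~\ref{thm:main} is due to \citet{carter2007}. He shows that Gaussian regression with unknown variance and smoothness above $1/2$ is asymptotically equivalent to a white noise model with an observed random variance. His construction keeps the low-frequency coefficients and regenerates the others. Algorithm~\ref{alg:main} instead perturbs each observation slightly. It therefore needs no linear structure in the means and applies to non-Gaussian families. We know of no earlier converse of the kind in Theorem~\ref{thm:iff}.

Several of our tools have earlier sources. Removing a nuisance parameter by randomization goes back to the random substitution of \citet{durbin1961}. The draw $\tilde\phi$ plays the role of the posterior draw in \citet{johnson2007}, and conditioning on a perturbed estimator is used by \citet{barber2022}. Adding weak side information to a Bayesian model, as we do in Appendix~\ref{app:iff}, is a standard device \citep{montanari2008}. The exponents in Theorem~\ref{thm:thresholds} are familiar from variance estimation \citep{wang2008,comminges2021} and signal detection \citep{ingster2003,banks2018}, and our lower bounds use the usual priors. What is new is that these thresholds decide whether thinning is possible.

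\section{Discussion}\label{sec:discussion}

We have shown that data thinning does not need a known nuisance parameter. An adaptive estimate is enough, provided that it is used through Algorithm~\ref{alg:main}. In the Gaussian model, the existence of such an estimate is also necessary for thinning at no cost.

Three limitations remain. First, our guarantees are asymptotic, and we have not studied the choice of margin in finite samples. Second, the dimension of $\phi$ is fixed, whereas genomic data often have one dispersion per gene. Third, for the gamma and negative binomial families we have proved that adaptivity is necessary for Algorithm~\ref{alg:main}, but not for every procedure.

\appendix

\section{Proofs from Section~\ref{sec:proposal}}

\subsection{Proof of Proposition~\ref{prop:plugin}}

For either value of $t$, the statistic $S=\sqrt n(\|X\|^2/n-t)$ converges in law to $\N(0,2)$. If the procedure is valid, $S$ has the same limit under the law in which $X\mid t'\sim\N_n(0,t'I_n)$. Under that law,
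\[
S=\sqrt n(t'-t)+\sqrt2\,t'G,
\]
where $G$ is a standardized $\chi^2_n$ variable independent of $t'$. Tightness of $S$ forces $t'\to1$ in probability. Factoring the characteristic function of $S$ then gives $\sqrt n(t'-t)\to0$ in probability. This cannot hold for both values of $t$, because the two sequences of distributions are contiguous. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

For Gaussian families, the algorithm's noise is additive. We may therefore subtract $\mu$ and regard $\hat\phi$ as a function of $X-\mu$. So in all cases we may assume that the means lie in a compact set. The eigenvalues of $J/n$ are then bounded away from $0$ and $\infty$. Let $g$ be the $\N_q(0,I_q)$ density, and put
\[
\Delta=J^{-1/2}\sum_i\dot\ell(X_i;\mu_i,\phi),\qquad h=J^{1/2}(\hat\phi-\phi),
\]
\[
u=J^{1/2}(\tilde\phi-\phi),\qquad v=J^{1/2}(\phi'-\phi-ae).
\]
Adaptivity means that $h-\Delta\to0$ in probability.

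For a given pair $(u,v)$, write $\tilde\phi_u$, $\phi'_v$, and $c_v$ for the corresponding values. Let $P_u=\bigotimes_iF(\mu_i,\tilde\phi_u)$, so that $P_0$ is the true law. Let $\K_{u,v}$ be the kernel in Step 2 of the algorithm, and let $P_u\K_{u,v}$ be the joint law of $(X,X')$ when $X\sim P_u$. Finally, put
\[
R_v=\bigotimes_iF(c_v\mu_i,\phi_v'),\qquad D_v=J^{-1/2}\sum_i\dot\ell(X_i';c_v\mu_i,\phi'_v).
\]
On a box $\mathcal B_H=\{\|u\|\le H,\ \|v\|\le H\}$ we have $\phi_v'-\tilde\phi_u=a\{e+o(1)\}$ uniformly, because $\sqrt n\,a\to\infty$. By (A2), for large $n$ and all $(u,v)\in\mathcal B_H$,
\begin{equation}\label{eq:marginal}
X'\sim R_v\quad\text{under }P_u\K_{u,v}.
\end{equation}
It is important that neither $R_v$ nor the function $D_v$ involves $u$.

\medskip\noindent\emph{Step 1: fixed $(u,v)$.}
By (A1), Taylor expansion and Lyapunov's theorem give, under $P_0$,
\[
\log\frac{dP_u}{dP_0}=u^\top\Delta-\tfrac12\|u\|^2+o_P(1),\qquad\Delta\Rightarrow\N_q(0,I_q).
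\]
Hence $P_0$ and $P_u$ are mutually contiguous, and $dP_u/dP_0$ is uniformly integrable. Since $g$ is bounded and $g(z)e^{u^\top z-\|u\|^2/2}=g(z-u)$, it follows that
\begin{equation}\label{eq:swap}
\|g(\Delta-u)P_0-g(\Delta)P_u\|\to0,
\end{equation}
where the norm is total variation.

We next claim that, in $P_u\K_{u,v}$-probability,
\begin{equation}\label{eq:score}
\Delta-u-D_v\to0\qquad\text{and}\qquad\|X'-X\|^2/n\to0 .
\end{equation}
The second statement follows from (A2). For the first, let $\Delta_u=J^{-1/2}\sum_i\dot\ell(X_i;\mu_i,\tilde\phi_u)$. Taylor expansion and the law of large numbers for $\ddot\ell$ give $\Delta-\Delta_u=u+o_P(1)$. Also,
\[
\Delta_u-D_v=J^{-1/2}\sum_i\big\{\dot\ell(X_i;\mu_i,\tilde\phi_u)-\dot\ell(X'_i;c_v\mu_i,\phi'_v)\big\}.
\]
The terms of this sum are independent, and they are centered by \eqref{eq:marginal}. They tend to zero in probability uniformly in $i$. Indeed, $X_i'-X_i\to0$, the laws of $X_i$ and $X_i'$ are uniformly tight in the sample space by Scheff\'e's lemma, and $\dot\ell$ is uniformly continuous on compact sets. The fourth-moment bound upgrades this to uniform convergence in mean square. Thus $\E\|\Delta_u-D_v\|^2\to0$, proving \eqref{eq:score}.

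\medskip\noindent\emph{Step 2: losslessness and necessity.}
Given $(X,\hat\phi,\hat J)$, the variables $u$ and $v$ are independent $\N_q(h,\Gamma)$, where $\Gamma=J^{1/2}\hat J^{-1}J^{1/2}\to I_q$ in probability. Since $h$ is tight, the event $\{(u,v)\in\mathcal B_H,\ \Gamma\succeq I_q/2\}$ has probability close to one when $H$ and $n$ are large. On this event, the law of $(u,v,X,X')$ is bounded by a constant times $du\,dv\,P_0\K_{u,v}$. By contiguity and dominated convergence, \eqref{eq:score} therefore holds under the actual law of the algorithm. Clearly $\phi'-\phi\to0$ and $c\to1$, so (i) follows.

We may write $u=h+\zeta+o_P(1)$, where $\zeta\sim\N_q(0,I_q)$ is independent of $(X,\hat\phi)$. Then
\[
D_v=(\Delta-h)-\zeta+o_P(1).
\]
Under $R_v$ we have $D_v\Rightarrow\N_q(0,I_q)$, uniformly for bounded $v$. If the algorithm is valid, the same limit holds under the actual law. Taking characteristic functions gives $\E\exp\{iy^\top(\Delta-h)\}\to1$ for every $y$. So $\hat\phi$ is adaptive.

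\medskip\noindent\emph{Step 3: sufficiency.}
Suppose that $h-\Delta\to0$. Replacing $\N_q(h,\Gamma)$ by $\N_q(\Delta,I_q)$ changes the law of $(u,v,X,X')$ by $o(1)$ in total variation. So it suffices to study
\[
\Pi=g(u-\Delta)\,g(v-\Delta)\;du\,dv\;P_0\K_{u,v}.
\]
Fix $H$. Apply \eqref{eq:swap} and then \eqref{eq:score}, using that $g$ is even, bounded, and Lipschitz. For each $(u,v)$ we obtain
\[
\big\|g(u-\Delta)g(v-\Delta)\,P_0\K_{u,v}-g(u+D_v)\,g(v-u-D_v)\,P_u\K_{u,v}\big\|\to0 .
\]
By dominated convergence, the restriction of $\Pi$ to $\mathcal B_H$ is within $o(1)$ of
\[
\Pi^*=\mathbf 1_{\mathcal B_H}(u,v)\,g(u+D_v)\,g(v-u-D_v)\;du\,dv\;P_u\K_{u,v}.
\]
The weight in $\Pi^*$ does not involve $X$. Integrating out $X$ therefore replaces $P_u\K_{u,v}$ by $R_v$, by \eqref{eq:marginal}. Next, for every value of $D_v$,
\[
\int_{\R^q}g(u+D_v)\,g(v-u-D_v)\,du=(g*g)(v).
\]
Hence the $(v,X')$-marginal of $\Pi^*$ is dominated by the probability measure $Q=(g*g)(v)\,dv\,R_v$. (Define $R_v$ arbitrarily for those $v$, far outside the box, where it has no meaning.) For every event $A$ in $(v,X')$, we conclude that
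\[
\Pi(A)\le Q(A)+\Pi(\mathcal B_H^c)+o(1),
\]
uniformly in $A$. Let $n\to\infty$ and then $H\to\infty$. The law of $(v,X')$ is within $o(1)$ of $Q$, and this implies validity. \qed

\subsection{Proof of Proposition~\ref{prop:estimator}}

In these families, $\partial_m\log f(x;m,\psi)=(x-m)/\mathcal V(m,\psi)$, where $\mathcal V$ equals $\psi$, $\psi m^2$, or $m+\psi m^2$. Put $w=\partial_\psi(1/\mathcal V)$. Uniformly for $\psi$ in a compact neighborhood of $\phi$,
\[
\dot\ell(X_i;m_i,\psi)-\dot\ell(X_i;\mu_i,\psi)=b_i(X_i-\mu_i)+O\{(m_i-\mu_i)^2\},\qquad b_i=\int_{\mu_i}^{m_i}w(y,\psi)\,dy .
\]
We have $|b_i|\le C|m_i-\mu_i|$, and the $X_i-\mu_i$ are uniformly sub-exponential.

Let $L$ be the logarithm of the size of the set containing $\hat\mu$, plus $2\log n$. Then $L=o(\sqrt n)$. Apply Bernstein's inequality, with a union bound over $m$ in that set and over $\psi$ in a grid of mesh $1/n$. With probability tending to one, simultaneously for all these values,
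\[
\Big|\sum_ib_i(X_i-\mu_i)\Big|\le C\big(\|m-\mu\|\sqrt L+L\big).
\]
Between grid points, the sum changes by $O_P(1)$. Taking $m=\hat\mu$ and $\psi=\hat\phi$ gives $\sum_i\dot\ell(X_i;\mu_i,\hat\phi)=o_P(\sqrt n)$. By consistency and (A1), the left side equals $\sum_i\dot\ell(X_i;\mu_i,\phi)-\{J+o_P(n)\}(\hat\phi-\phi)$. This proves adaptivity. The claim about $\hat J$ follows from uniform continuity of $I$. \qed

\section{Proof of Theorem~\ref{thm:iff}}\label{app:iff}

That (ii) implies (i) is Theorem~\ref{thm:main}, with $\hat J=n/(2\hat t^2)$. For the rest of this appendix, assume (i).

Let $\pi$ be a finitely supported prior on $\M_n$. For $\mu\sim\pi$ and $X=\mu+\sqrt t\,Z$, with $Z$ standard normal, define
\[
G=\frac{\|Z\|^2-n}{\sqrt{2n}},\qquad V_\pi(t)=\E\,\Var(G\mid X)\in[0,1].
\]
We will use one elementary fact. Suppose that $(Z_i,\bar Z_i)$ are independent standard bivariate normal pairs with correlation $\sqrt{1-\rho}$, and define $\bar G$ from $\bar Z$ in the same way. Then
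\begin{equation}\label{eq:corr}
\E(G-\bar G)^2=2\rho .
\end{equation}
Data with variance $s$ can be obtained from data with variance $r<s$ by adding noise. So \eqref{eq:corr} gives
\begin{equation}\label{eq:mono}
V_\pi(r)^{1/2}\le V_\pi(s)^{1/2}+\{2(1-r/s)\}^{1/2}\qquad(r<s).
\end{equation}

\begin{lemma}\label{lem:step}
Let $\mathcal C\subset\T$ be compact. There are constants $C,\gamma_0>0$ with the following property. Fix $\gamma\in(0,\gamma_0)$. For any sequences $\pi=\pi_n$ and $r=r_n\in\mathcal C$, put $t=r(1+2\gamma r)$ and $s=t+\gamma^2$. Then
\[
V_\pi(s)\ge V_\pi(r)+\tfrac15V_\pi(r)^2-C\sqrt\gamma-o(1).
\]
\end{lemma}

\begin{proof}
Take $\gamma_0$ so small that $t$ and $s$ stay in a compact subset of $\T$ and $\gamma_0r<1/2$. Below, $C$ depends only on $\mathcal C$.

We make the variance random. Let $T$ be inverse gamma with shape $n/2+1$ and scale $nt/2$. Let $Z$ and $W$ be standard normal vectors, and take $\mu\sim\pi$, $T$, $Z$, and $W$ to be independent. Put
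\[
X=\mu+\sqrt T\,Z,\qquad Y=\mu+W/\sqrt\gamma,\qquad u=\sqrt{n/2}\,(T/t-1),
\]
\[
\Delta=\frac{\|X-\mu\|^2-nt}{t\sqrt{2n}}=u+\frac Tt\,G .
\]
The vector $Y$ is side information used only in this proof. We have $\E u=0$ and $\E u^2=n/(n-2)$. In particular $T-t\to0$ in probability. The fourth moment of $\Delta$ is bounded for large $n$. By conjugacy, $\E(T\mid X,Y,\mu)=(nt+\|X-\mu\|^2)/(2n)$, which says that
\begin{equation}\label{eq:conj}
\E(u\mid X,Y,\mu)=\Delta/2 .
\end{equation}
We compare the two prediction errors
\[
A=\E\,\Var(\Delta\mid X,Y),\qquad B=\E\,\Var(\Delta\mid X,Y,T).
\]

\medskip\noindent\emph{Step 1: not knowing $T$ is costly.}
Let $m_0=\E(\Delta\mid X,Y)$ and $m_1=\E(\Delta\mid X,Y,T)$. Then $A-B=\E(m_1-m_0)^2$. Since $u$ is a function of $T$, \eqref{eq:conj} gives
\[
\E\{(m_1-m_0)u\}=\E\{(\Delta-m_0)u\}=\tfrac12\E\{(\Delta-m_0)\Delta\}=A/2 .
\]
By Cauchy--Schwarz, for $n\ge10$,
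\begin{equation}\label{eq:one}
A\ge B+A^2/5\ge B+B^2/5 .
\end{equation}

\medskip\noindent\emph{Step 2: a lower bound on $B$.}
Condition on $T=\tau$, and let $\rho=\gamma\tau/(1+\gamma\tau)$. The average $\bar X=(1-\rho)X+\rho Y$ has noise variance $\bar\tau=\tau/(1+\gamma\tau)$. The difference $X-Y$ is independent of $(\mu,\bar X)$. The noise coordinates of $X$ and $\bar X$ have correlation $\sqrt{1-\rho}$. By \eqref{eq:corr},
\[
\big[\E\{\Var(G\mid X,Y,T)\mid T=\tau\}\big]^{1/2}\ge V_\pi(\bar\tau)^{1/2}-\sqrt{2\rho}.
\]
Our choice of $t$ ensures that $r<\bar\tau\le r+C\gamma$ with probability tending to one. Now $\Var(\Delta\mid X,Y,T)=(T/t)^2\,\Var(G\mid X,Y,T)$, so \eqref{eq:mono} yields
\begin{equation}\label{eq:two}
B\ge V_\pi(r)-C\sqrt\gamma-o(1).
\end{equation}

\medskip\noindent\emph{Step 3: an upper bound on $A$.}
Apply the procedure in (i) to $X$, obtaining $(t',X')$. Add independent $\N_n(0,(s-t')_+I_n)$ noise to $X'$, and call the result $X''$. Put $U=X''-X$. Losslessness gives $s-t'\to\gamma^2$ and $\|U\|/\sqrt n\le\gamma+o_P(1)$. Validity then shows that $(\mu,X'')$ is within $o(1)$ in total variation of $(\mu,\mu+\sqrt s\,Z)$.

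Let $\hat g$ be the Bayes predictor that attains $V_\pi(s)$, and put
\[
R=\frac{\|X''-\mu\|^2-ns}{s\sqrt{2n}}-\hat g(X'').
\]
For every fixed $L$, it follows that $\E\min(R^2,4L^2)\le V_\pi(s)+o(1)$.

Expand $\|X''-\mu\|^2=\|X-\mu\|^2+\|U\|^2+2\ip U{X-\mu}$, and substitute $X-\mu=X-Y+W/\sqrt\gamma$. This gives
\[
\Delta-\Psi=\frac st\,R-\zeta,\qquad\zeta=\frac{2\ip UW}{t\sqrt{2n\gamma}},
\]
for a function $\Psi$ of $(X,X'',Y)$. Since $W$ is independent of $U$, we have $\E(\zeta^2\mid U)\le4\gamma/t^2$ on the event $\|U\|^2\le2\gamma^2n$. This event has probability tending to one.

Let $\Psi_L$ be $\Psi$ truncated to $[-L,L]$. Considering separately the cases $|\Delta|\le L$ and $|\Delta|>L$, we find
\[
|\Delta-\Psi_L|\le\frac st\min(|R|,2L)+\min(|\zeta|,2L)+2|\Delta|\mathbf 1\{|\Delta|>L\}.
\]
Given $(X,Y)$, the vector $X''$ is independent of $\Delta$. Therefore $A\le\E(\Delta-\Psi_L)^2$, and so
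\[
A^{1/2}\le\frac st\,V_\pi(s)^{1/2}+\frac{2\sqrt\gamma}t+\frac{2(\E\Delta^4)^{1/2}}L+o(1).
\]
Letting $L\to\infty$ after $n\to\infty$ gives $A\le V_\pi(s)+C\sqrt\gamma+o(1)$. Combining this with \eqref{eq:one} and \eqref{eq:two} proves the lemma.
\end{proof}

\begin{lemma}\label{lem:known}
There are functions $\hat t_r:\R^n\to\R$, indexed by $r\in\T$, such that
\[
\sup_{\mu\in\M_n}n\,\E_{\mu,r}\big(\hat t_r(X)-\|X-\mu\|^2/n\big)^2\to0,
\]
uniformly for $r$ in compact subsets of $\T$.
\end{lemma}

\begin{proof}
We first show that $\sup_\pi V_\pi(r)\to0$ uniformly on compact sets. If not, then $V_{\pi_n}(r_n)\ge v>0$ along a subsequence, with $r_n$ in a compact set. Let $\mathcal C\subset\T$ be a compact neighborhood of that set, and fix an integer $k>20/v^2$. Choose $\gamma$ so small that $C\sqrt\gamma\le v^2/10$ and that $k$ iterations of the map $r\mapsto s$ in Lemma~\ref{lem:step}, started at $r_n$, remain in $\mathcal C$. For large $n$, each iteration increases $V_{\pi_n}$ by at least $v^2/20$. After $k$ iterations it exceeds one, which is impossible.

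Now fix $n$ and $r$, and view $G$ as a function of $(X,\mu)$. The measurable functions $g:\R^n\to[-n,n]$ form a convex, weak-$*$ compact subset of $L^\infty$. The risk $\E_\pi\{G-g(X)\}^2$ is convex and weak-$*$ lower semicontinuous in $g$, and it is affine in $\pi$. By the minimax theorem \citep{fan1953}, the minimum over $g$ and the supremum over $\pi$ may be interchanged. Truncating the Bayes predictors to $[-n,n]$, we obtain a function $g_r$ with
\[
\sup_{\mu\in\M_n}\E_{\mu,r}\{G-g_r(X)\}^2\le\sup_\pi V_\pi(r)+4\,\E\,G^2\mathbf 1\{|G|>n\}\to0 .
\]
Since $\|X-\mu\|^2/n=r(1+\sqrt{2/n}\,G)$, we may take $\hat t_r=r(1+\sqrt{2/n}\,g_r)$.
\end{proof}

\begin{lemma}\label{lem:pilot}
For each compact $\mathcal C\subset\T$, there is an estimator with $\bar t-t=O_P(n^{-1/2})$, uniformly over $\M_n\times\mathcal C$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $\mathcal C+\delta\subset\T$. Draw a standard normal vector $W$, and put $X_1=X+\sqrt\delta\,W$ and $t_1=t+\delta$. Apply the procedure in (i) to $X_1$, obtaining $(t_1',X_1')$. Let $U=X_1'-X_1$ and $S=\ip U{X_1-\mu}$. By losslessness, $\|U\|=o_P(\sqrt n)$.

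Validity gives $\|X_1'-\mu\|^2=nt_1'+O_P(\sqrt n)$, and also $\|X_1-\mu\|^2=nt_1+O_P(\sqrt n)$. Hence
\[
nt_1'-\|U\|^2=nt_1+2S+O_P(\sqrt n).
\]
We can write $\sqrt\delta\,W=(\delta/t_1)(X_1-\mu)+W^\perp$, where $W^\perp$ is an isotropic Gaussian vector independent of $(X_1,U)$. So $S=t_1\ip UW/\sqrt\delta+o_P(\sqrt n)$. Since $\ip UW=o_P(n)$, the estimator
\[
\bar t=\frac{t_1'-\|U\|^2/n}{1+2\ip UW/(n\sqrt\delta)}-\delta
\]
has the required accuracy.
\end{proof}

We can now prove (ii), using Le Cam's discretization device. Fix a compact $\mathcal C\subset\T$. Round $\bar t$ to the nearest point $\bar r$ of $\T\cap n^{-1/2}\mathbb Z$, and put $\hat t=\hat t_{\bar r}(X)$.

For fixed $H$, there are at most $2H+1$ grid points $r$ with $|r-t|\le Hn^{-1/2}$. For each of them, $\N_n(\mu,tI_n)$ is contiguous to $\N_n(\mu,rI_n)$. By Lemma~\ref{lem:known}, all the corresponding $\hat t_r$ equal $\|X-\mu\|^2/n+o_P(n^{-1/2})$ under the true law. By Lemma~\ref{lem:pilot}, $\bar r$ is one of these points with probability close to one when $H$ is large. Thus $\hat t$ is adaptive uniformly over $\M_n\times\mathcal C$. Letting $\mathcal C$ increase to $\T$ sufficiently slowly with $n$ gives a single estimator that satisfies (ii). \qed

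\section{Proof of Theorem~\ref{thm:thresholds}}

By Theorem~\ref{thm:iff}, it suffices to decide when an adaptive estimator exists. Write $X=\mu+E$ and $E=\sqrt t\,Z$.

\subsection{Necessity}

\begin{lemma}\label{lem:hidden}
Suppose that $0\in\M_n$. Suppose that for some $t\in\T$, along a subsequence, there are priors on $\M_n$ with two properties. First, $\|\mu\|^2/\sqrt n$ lies in a fixed compact subset of $(0,\infty)$. Second, $\chi_n:=\E\exp(\ip\mu{\mu^*}/t)$ is bounded, where $\mu$ and $\mu^*$ are independent draws. Then no adaptive estimator exists.
\end{lemma}

\begin{proof}
An adaptive estimator would satisfy $\|X\|^2-n\hat t=\|\mu\|^2+2\ip\mu E+o_P(\sqrt n)=\|\mu\|^2+o_P(\sqrt n)$. This gives a consistent test of $\mu=0$ against the prior. But $\chi_n$ is the second moment of the likelihood ratio, so no such test exists.
\end{proof}

We use independent uniform signs in each of the following priors.

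(a) If $k_n\ge\delta n$, take coordinates $\pm n^{-1/4}$ in an orthonormal basis of $\M_n$. Then $\chi_n=\cosh(n^{-1/2}/t)^{k_n}\le e^{1/(2t^2)}$.

(b) If $k_n\ge\delta\sqrt n$, put entries $\pm1$ on a uniformly random set of size $k=\lfloor\delta\sqrt n\rfloor$. The overlap of two such sets is hypergeometric, and so is dominated by $\mathrm{Binomial}(k,k/n)$ in the convex order. Hence $\chi_n\le\exp[\delta^2\{\cosh(1/t)-1\}]$.

(c) If $\beta\le1/4$, every vector with entries $\pm n^{-1/4}/2$ belongs to $\M_n$. The bound in (a) applies.

(d) If $\kappa<1$, choose $t\in(\kappa,1)$ and take $\mu=\kappa^{1/2}n^{-1/4}xy^\top$, where $x$ and $y$ are sign vectors. Its squared singular value is $\kappa\sqrt n$. Averaging over the signs in $y$, and then using sub-Gaussianity of $\ip x{x^*}$, gives
\[
\chi_n\le\E\exp\Big\{\frac{\kappa^2\ip x{x^*}^2}{2t^2n_1}\Big\}\le(1-\kappa^2/t^2)^{-1/2}.
\]

\subsection{Sufficiency}

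\emph{Cases (a) and (c).} Let $P$ project onto the orthogonal complement of a subspace of dimension $k=o(n)$, and suppose that $\|P\mu\|^2=o(\sqrt n)$. Then $\|PX\|^2=\|PE\|^2+o_P(\sqrt n)$. The difference $\|E\|^2-n\|PE\|^2/(n-k)$ has mean zero and variance $2t^2kn/(n-k)=o(n)$. So $\|PX\|^2/(n-k)$ is adaptive. This proves (a). For (c), use vectors that are constant on $k$ consecutive blocks of nearly equal length. Then $\|P\mu\|^2\le nk^{-2\beta}$, and we may choose $n^{1/(4\beta)}\ll k\ll n$.

\medskip\noindent\emph{Case (b).} Choose $L=L_n\to\infty$ with $k_nL=o(\sqrt n)$, and let $m(y)=\E\min(yZ_1^2,L)$. Define
\[
\Psi(s)=n^{-1/2}\sum_i\{\min(X_i^2/s,L)-m(1)\},\qquad\hat t=\sup\{s>0:\Psi(s)\ge0\}.
\]
Fix $z\in\R$, and let $s=t(1+z/\sqrt n)$. Replacing $X$ by $E$ changes $\Psi(s)$ by at most $k_nL/\sqrt n\to0$. The variance of $\min(tZ_1^2/s,L)-Z_1^2$ tends to zero. Also, $m'(y)\to1$ uniformly near $y=1$. Consequently,
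\[
\Psi(s)=n^{-1/2}\sum_i(Z_i^2-1)-z+o_P(1).
\]
Since $\Psi$ is non-increasing, $\sqrt n(\hat t/t-1)=n^{-1/2}\sum_i(Z_i^2-1)+o_P(1)$. This is adaptivity.

\medskip\noindent\emph{Case (d).} Write $s_j(\cdot)$ for singular values and $\|\cdot\|_{\mathrm{op}}$ for the operator norm. Note that $\|E\|_{\mathrm{op}}=O_P(n^{1/4})$. Define
\[
\psi_t(x)=x+t(n_1+n_2)+t^2n/x,
\]
which is increasing for $x\ge t\sqrt n$. We use the following result \citep[Section~3.1]{benaych2012}. Let $M$ have fixed rank $k$, and let $s_j(M)^2/\sqrt n$ converge to a finite limit exceeding $\lim t$ for each $j\le k$. Then
\begin{equation}\label{eq:bbp}
\begin{aligned}
s_j(M+E)^2&=\psi_t\{s_j(M)^2\}+o_P(\sqrt n)&&(j\le k),\\
s_j(M+E)^2&\le\psi_t(t\sqrt n)+o_P(\sqrt n)&&(j>k).
\end{aligned}
\end{equation}

By Weyl's inequalities, $\bar t=n^{-1}\sum_{j>r}s_j(X)^2$ is consistent for $t$. For $j\le r$, put
\[
\hat\lambda_j=\psi_{\bar t}^{-1}\{s_j(X)^2\}\quad\text{if }s_j(X)^2\ge\psi_{\bar t}\{\sqrt n(\bar t+\kappa)/2\},
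\]
and put $\hat\lambda_j=0$ otherwise. We claim that $\hat t=(\|X\|^2-\sum_{j\le r}\hat\lambda_j)/n$ is adaptive.

Passing to subsequences, assume that $t$ converges to a limit below $\kappa$ and that $\mu$ has constant rank $r_0$. Assume also that $s_j(\mu)^2/\sqrt n$ diverges for $j\le r_1$ and converges for $r_1<j\le r_0$. Split the singular value decomposition accordingly as $\mu=M_1+M_2$, and put $E'=M_2+E$.

Let $P$ and $Q$ project onto the orthogonal complements of the column and row spaces of $M_1$. Let $\hat P$ and $\hat Q$ do the same for the leading $r_1$ singular vectors of $X$. Since $\|\hat PX\|_{\mathrm{op}}=s_{r_1+1}(X)\le\|E'\|_{\mathrm{op}}$, we have $\|\hat PM_1\|_{\mathrm{op}}\le2\|E'\|_{\mathrm{op}}=O_P(n^{1/4})$. It follows that $\|\hat P-P\|_{\mathrm{op}}=o_P(1)$, and similarly for $\hat Q$. Therefore
\[
\hat PX\hat Q-PE'Q=\hat PM_1(I-Q)\hat Q+(\hat PE'\hat Q-PE'Q)
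\]
has bounded rank and operator norm $o_P(n^{1/4})$. So the matrices $\hat PX\hat Q$ and $PE'Q=M_2+PEQ$ have the same squared singular values and the same squared Frobenius norm, up to $o_P(\sqrt n)$.

Apply \eqref{eq:bbp} to $M_2+PEQ$, viewed as an $(n_1-r_1)\times(n_2-r_1)$ matrix. We obtain $\sum_{r_1<j\le r}\hat\lambda_j=\|M_2\|^2+o_P(\sqrt n)$. The comparison of Frobenius norms gives
\[
\sum_{j>r_1}s_j(X)^2=\|M_2\|^2+\|PEQ\|^2+o_P(\sqrt n)=\|M_2\|^2+\|E\|^2-r_1t(n_1+n_2)+o_P(\sqrt n).
\]
Finally, for $j\le r_1$ we have $s_j(X)^2/\sqrt n\to\infty$, so $\hat\lambda_j=s_j(X)^2-t(n_1+n_2)+o_P(\sqrt n)$. Combining these three identities yields $n\hat t=\|E\|^2+o_P(\sqrt n)$. \qed

\section{Proof of Theorem~\ref{thm:price}}

(i) Choose $b_n$ with $e_n\ll b_n\ll\min(w_n,1)$. Let $\tilde t=\hat t+b_n\xi$, where $\xi\sim\N(0,1)$. Then $\tilde t>0$ with probability tending to one. Put $Y^{(j)}=X+U^{(j)}$, where the pairs $(U_i^{(1)},U_i^{(2)})$ are independent centered Gaussians with covariance
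\[
\tilde t\begin{pmatrix}1/\eps_1-1&-1\\-1&1/\eps_2-1\end{pmatrix}.
\]
This matrix is positive semidefinite because $\eps_1+\eps_2\le1$.

Since $\hat t-t=o_P(b_n)$, replacing $\tilde t$ by $t+b_n\xi$ changes the law of $(X,\tilde t)$ by $o(1)$ in total variation. After this replacement, $\tilde t$ is independent of $X$. Given $\tilde t$, the pairs $(Y_i^{(1)},Y_i^{(2)})$ are independent Gaussians. Their variances are $v_j=t+\tilde t(1/\eps_j-1)$, and their correlation is $\rho=(t-\tilde t)/\sqrt{v_1v_2}$. The Kullback--Leibler divergence from the product of the two marginal laws is
\[
-\tfrac n2\log(1-\rho^2)=O_P(nb_n^2\eps_1\eps_2)=O_P(b_n^2/w_n^2)=o_P(1).
\]
Pinsker's inequality completes the proof.

\medskip\noindent(ii) Under each component of the approximating mixture, $\ip{Y^{(1)}}{Y^{(2)}}$ has mean $\|\mu\|^2$ and variance at most
\[
\frac{C^2n}{\eps_1\eps_2}+C\|\mu\|^2\Big(\frac1{\eps_1}+\frac1{\eps_2}\Big)=O(n^2w_n^2).
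\]
So $\ip{Y^{(1)}}{Y^{(2)}}=\|\mu\|^2+O_P(nw_n)$, and the same holds under the actual law. Also $\|X\|^2=\|\mu\|^2+nt+O_P(\sqrt n)$, and $n^{-1/2}\le w_n$. Hence $\{\|X\|^2-\ip{Y^{(1)}}{Y^{(2)}}\}/n=t+O_P(w_n)$. \qed

\end{document}
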